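\documentclass{article}
\usepackage[margin=3.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Pra}{\mathrm{Pr}}
\newcommand{\Ra}{\mathrm{Ra}}
\newcommand{\Nu}{\mathrm{Nu}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ua}{\underline{\alpha}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Bounds on convection between rough Navier-slip walls without pressure estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study two-dimensional Rayleigh-B\'enard convection between rough walls with curvature $\kappa$ and Navier-slip friction coefficient $\alpha$, and give a short proof of the upper bounds of Bleitner and Nobili on the Nusselt number. Their two interpolation bounds and their $\Ra^{\frac37}$ bound all follow from a single inequality of the form
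\[
\Nu\lesssim_{\alpha,\kappa}\Ra^{\frac5{12}}+\Pra^{-\frac13}\Ra^{\frac23},
\]
in which the dependence on $\alpha$ and $\kappa$ is explicit. We obtain it by testing the momentum equation with the Stokes operator. The argument needs no estimate of the pressure, no uniform-in-time bound on the vorticity and no background field. It also removes the $\Ra^{\frac12}$ terms from the interpolation bounds and the initial velocity from all constants.
\end{abstract}

\section{Introduction}

This paper concerns heat transport in a two-dimensional layer of fluid heated from below. The velocity $u=(u_1,u_2)$, the temperature $T$ and the pressure $p$ obey the Boussinesq equations
\begin{align}
\frac1{\Pra}(u_t+u\cdot\nabla u)-\Delta u+\nabla p&=\Ra\,Te_2,\tag{NS}\label{NS}\\
\nabla\cdot u&=0,\tag{DF}\label{DF}\\
T_t+u\cdot\nabla T-\Delta T&=0,\tag{AD}\label{AD}
\end{align}
with Prandtl number $\Pra$ and Rayleigh number $\Ra$, in
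\[
\Omega=\{(y_1,y_2)\ |\ 0<y_1<\Gamma,\ h(y_1)<y_2<1+h(y_1)\}.
\]
All functions, including $h$ and $p$, are $\Gamma$-periodic in $y_1$. We call the lower wall $\gamma^-$, the upper wall $\gamma^+$ and their union $\gamma$. The boundary conditions are
\begin{equation}\label{BC}
T|_{\gamma^-}=1,\qquad T|_{\gamma^+}=0,\qquad u\cdot n=0\ \text{ and }\ \tau\cdot\D u\,n+\alpha u_\tau=0\ \text{ on }\gamma .
\end{equation}
Here $n$ is the outer unit normal, $\tau=n^\perp=(-n_2,n_1)$, $u_\tau=u\cdot\tau$, $\D u$ is the symmetric part of $\nabla u$, and $\alpha>0$ is a friction coefficient that may vary along the walls. A dot denotes the arc-length derivative in the direction of $\tau$. The curvature is defined by $\dot\tau=\kappa n$, that is
\begin{equation}\label{kappa}
\kappa=\pm\frac{h''}{(1+(h')^2)^{3/2}}\quad\text{on }\gamma^\pm .
\end{equation}
As in \cite{BN24a} we consider strong solutions with initial data $u_0$ and $0\le T_0\le1$, and we look for upper bounds on the Nusselt number
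\[
\Nu=\limsup_{t\to\infty}\frac1t\int_0^t\frac1\Gamma\int_{\gamma^-}n\cdot\nabla T\,dS\,ds .
\]

For no-slip walls, the bound $\Nu\lesssim\Ra^{\frac12}$ is due to Doering and Constantin \cite{DC96} in the flat case and to Goluskin and Doering \cite{GD16} in the rough case. For flat free-slip walls, Whitehead and Doering \cite{WD11} used the two-dimensional enstrophy balance to obtain $\Nu\lesssim\Ra^{\frac5{12}}$. A recent preprint of Ding, Jin, Li and Wen \cite{DJLW26} lowers this exponent to $\frac25$. Both arguments use that the vorticity vanishes on the walls.

Navier-slip walls produce vorticity, and the enstrophy balance then contains a boundary integral of the pressure. Drivas, Nguyen and Nobili \cite{DNN22} controlled this integral for flat walls and constant friction. Bleitner and Nobili \cite{BN24a} extended the analysis to rough walls and variable friction, and their main result is Theorem \ref{thm-BN} below. In \cite{BN24b} they gave a shorter argument for flat walls, based on a localization of the Nusselt number and a sharper pressure estimate. Bleitner's thesis \cite{B24} carries that approach over to curved walls and obtains $\Nu\lesssim_{\alpha,\kappa}\Ra^{\frac5{12}}+\Pra^{-\frac16}\Ra^{\frac12}$, while Theorem \ref{thm-BN} is proved there by the background field method. Flat Navier-slip walls at infinite Prandtl number were treated by Seis \cite{S26}.

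Our aim is a short proof of Theorem \ref{thm-BN} in which the pressure is never estimated. We write
\[
\ua=\min_\gamma\alpha,\qquad M=1+\|\dot\alpha\|_\infty+\|\dot\kappa\|_\infty,\qquad N=\|\alpha+\kappa\|_{W^{1,\infty}},
\]
and first prove a bound that is valid for every Prandtl number.

\begin{theorem}\label{thm-one}
Let $h\in W^{3,\infty}$ and $\alpha\in W^{1,\infty}(\gamma)$ with $\ua>0$, and suppose that
\begin{equation}\label{hyp}
\|\alpha+\kappa\|_\infty\le1,\qquad |\kappa|\le4\sqrt\alpha\ \text{ on }\gamma .
\end{equation}
Then for $\Ra\ge1$ and $\Pra>0$ every solution of \eqref{NS}, \eqref{DF}, \eqref{AD}, \eqref{BC} satisfies
\begin{equation}\label{master}
\Nu\le C\left(\Ra^{\frac5{12}}+M^{\frac13}\ua^{-\frac16}\Ra^{\frac13}+N^{\frac13}(\ua\,\Pra)^{-\frac13}\Ra^{\frac23}\right),
\end{equation}
where $C$ depends only on $\Gamma=|\Omega|$ and $\|h'\|_\infty$.
\end{theorem}

The three bounds of Bleitner and Nobili follow by inserting their hypotheses into \eqref{master}.

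\begin{theorem}[{\cite[Theorem 1.2]{BN24a}}]\label{thm-BN}
Let $h\in W^{3,\infty}$ and $\alpha\in W^{1,\infty}(\gamma)$ with $\ua>0$ and $\|\alpha+\kappa\|_\infty\le1$. Consider a solution of \eqref{NS}, \eqref{DF}, \eqref{AD}, \eqref{BC} with $\Ra\ge1$ and $u_0\in W^{1,r}$, $r>2$.
\begin{enumerate}
\item For $|\kappa|\le\alpha$, $\Pra\ge\ua^{-\frac32}\Ra^{\frac34}$ and $\ua\ge\Ra^{-\frac12}$ one has
\[
\Nu\le C_{\frac12}N^2\Ra^{\frac12}+C_{\frac5{12}}\Ra^{\frac5{12}} .
\]
\item For $|\kappa|\le2\alpha+\frac{\sqrt\alpha}{4\sqrt{1+(h')^2}}$, $\Pra\ge\ua^{-\frac32}\Ra^{\frac34}$ and $\ua\ge\Ra^{-1}$ one has
\[
\Nu\le C_{\frac12}\ua^{\frac12}N^2\Ra^{\frac12}+C_{\frac5{12}}\ua^{-\frac1{12}}\Ra^{\frac5{12}} .
\]
\item For $|\kappa|\le2\alpha+\frac{\sqrt\alpha}{4\sqrt{1+(h')^2}}$ and $\Pra\ge\Ra^{\frac57}$ one has
\[
\Nu\le C_{\frac37}\Ra^{\frac37}.
\]
\end{enumerate}
The conditions on $\kappa$ are pointwise on $\gamma$, and
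\begin{gather*}
C_{\frac12}=C\left(1+\|u_0\|_{W^{1,r}}^2\right)^{-1},\qquad C_{\frac5{12}}=C\left(\|u_0\|_{W^{1,r}}+M\right)^{\frac13},\\
C_{\frac37}=C\left(N^2+\ua^{-\frac12}+\ua^{-\frac16}\left(\|u_0\|_{W^{1,r}}+M\right)^{\frac13}\right),
\end{gather*}
with $C$ depending only on $\Gamma$ and $\|h'\|_\infty$.
\end{theorem}

In \cite{BN24a} the smallness condition reads $\|\alpha+\kappa\|_\infty\le\bar C$ for some $\bar C\in(0,1)$. Here every such $\bar C$ is admissible. The condition $\Ra\ge1$ is left implicit there. It is automatic in the first two cases, and the third case needs a lower bound on $\Ra$ because $\Nu\ge1$.

The proof gives somewhat more than is stated: the terms containing $\Ra^{\frac12}$ can be dropped, and so can $u_0$ in the constants. For fixed $\alpha$ and $\kappa$ the bound of \cite{B24} has a better dependence on $\Pra$ than \eqref{master}, and we do not claim to recover it.

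The simplification comes from the choice of test function. The enstrophy balance amounts to testing \eqref{NS} with $-\Delta u$. This field is not tangent to the walls, which is why the pressure survives. In \cite{DNN22,BN24a,BN24b} the pressure is estimated in $H^1$ through its Neumann problem. That estimate requires a uniform-in-time $L^r$ bound on the vorticity, which in turn rests on a comparison principle and on $L^r$ elliptic theory. We test instead with the Stokes operator $Au=-P\Delta u$, where $P$ is the Leray projection. The pressure drops out, and these three steps go with it. Since $Au+\Delta u$ is only of first order in $u$, what remains of the inertial term can be controlled with the kinetic energy.

The individual tools are known. The estimate of $Au+\Delta u$ under Navier conditions, and its use on the inertial term, come from the theory of flows in thin domains \cite{IRS07,H08,M22}. The boundary value of the vorticity, and the device of subtracting an extension of it, are standard in the study of inviscid limits (see \cite{CMR98,DW25}). Combining energy and enstrophy is the idea of \cite{WD11}, and interpolating near the wall in physical space goes back to \cite{DNN22}. We localize the Nusselt number as in \cite{OS11,S15,BN24b}, using only $|T|\le1$ in the boundary layer, as in \cite{DJLW26}. The relations in Proposition \ref{prop-Nu} and the pairing of the two walls in Lemma \ref{lem-coercive} have counterparts in \cite{BN24a}. What we add is the combination of these tools in Proposition \ref{prop-enstrophy} and the resulting bound \eqref{master}. We quote only the maximum principle for $T$, the trace, Ladyzhenskaya and Poincar\'e inequalities, and qualitative $H^2$ regularity for the Dirichlet Laplacian.

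\section{Preliminaries}

The hypotheses of Theorem \ref{thm-one} are in force until the end of its proof. We write $f\lesssim g$ if $f\le Cg$ with $C$ depending only on $\Gamma$ and $\|h'\|_\infty$.

By \eqref{kappa}, at one end of each vertical segment across $\Omega$ we have $\kappa=|\kappa|$, hence $\alpha+|\kappa|\le1$. Using this and differentiating \eqref{kappa}, we get
\begin{equation}\label{small}
|\kappa|\le1,\quad \alpha\le2,\quad \ua\le1,\quad N\le M,\quad |h''|\lesssim1,\quad |h'''|\lesssim M .
\end{equation}

Let $z=y_2-h(y_1)$ be the height above the lower wall, and set
\[
\gamma(s)=\{z=s\},\qquad \Omega_\delta=\{0<z<\delta\},\qquad w=u\cdot\nabla z=u_2-h'u_1 .
\]
The function $w$ vanishes on $\gamma$, because $\nabla z$ is normal to both walls. The map $y\mapsto(y_1,z)$ sends $\Omega$ onto a flat periodic strip and preserves area, and the Lipschitz constants of this map and its inverse are controlled by $\|h'\|_\infty$. The trace, Ladyzhenskaya and Poincar\'e inequalities on the strip therefore give, for $f\in H^1$ and $0\le s\le1$,
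\begin{align}
\|f\|_{L^2(\gamma(s))}^2+\|f\|_4^2&\lesssim\|f\|_2\|f\|_{H^1},\label{interp}\\
\|f\|_2&\lesssim\|\nabla f\|_2+\min\Big\{\|f\|_{L^2(\gamma^+)},\Big|\int_\Omega f\Big|\Big\}.\label{poincare}
\end{align}

The only regularity of the solution that we use is that $u$ and $T$ belong to $L^2_{\rm loc}(H^2)\cap H^1_{\rm loc}(L^2)$ for positive times. Shifting the origin of time does not change $\Nu$, so we may assume this up to $t=0$. The maximum principle gives $0\le T\le1$.

For a function $F$ of time let
\[
\la F\ra=\limsup_{t\to\infty}\frac1t\int_0^tF(s)\,ds .
\]
This average is subadditive and satisfies H\"older's inequality. It is unchanged when the derivative of a bounded function is added to $F$.

\begin{proposition}\label{prop-Nu}
For every $0<\delta\le1$,
\begin{align}
\big\la\|\nabla T\|_2^2\big\ra&=\Gamma\,\Nu,\label{Nu-grad}\\
\Big\la\int_\Omega u_2T\Big\ra&\lesssim\Nu,\label{Nu-flux}\\
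\Nu&\lesssim\frac1\delta+\Big\la\frac1\delta\int_{\Omega_\delta}|w|\Big\ra .\label{Nu-local}
\end{align}
\end{proposition}

\begin{proof}
Testing \eqref{AD} with $T$ gives $\frac12\frac d{dt}\|T\|_2^2+\|\nabla T\|_2^2=\int_{\gamma^-}n\cdot\nabla T$, whose average is \eqref{Nu-grad}. Testing with a time-independent Lipschitz function $\phi$ gives
\[
\frac d{dt}\int_\Omega\phi T=\int_\Omega\nabla\phi\cdot(uT-\nabla T)+\int_\gamma\phi\,n\cdot\nabla T,
\]
and the left-hand side does not contribute to averages.

For \eqref{Nu-flux} take $\phi=1+\max h-y_2$, so that $0\le\phi\lesssim1$. Since $0\le T\le 1$, we have $n\cdot\nabla T\ge0$ on $\gamma^-$ and $n\cdot\nabla T\le0$ on $\gamma^+$. Also $\int_\Omega\partial_2T=-\Gamma<0$. Hence
\[
\frac d{dt}\int_\Omega\phi T+\int_\Omega u_2T\le\|\phi\|_\infty\int_{\gamma^-}n\cdot\nabla T .
\]

For \eqref{Nu-local} take $\phi=\max\{1-z/\delta,0\}$, which yields
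\[
\int_{\gamma^-}n\cdot\nabla T=\frac d{dt}\int_\Omega\phi T+\frac1\delta\int_{\Omega_\delta}wT-\frac1\delta\int_{\Omega_\delta}\nabla z\cdot\nabla T .
\]
An integration by parts shows $|\int_{\Omega_\delta}\nabla z\cdot\nabla T|\lesssim1$, because $|T|$, $|\nabla z|$ and $|\Delta z|=|h''|$ are all $\lesssim1$.
\end{proof}

\section{A-priori bounds}

Let $\cH$ be the orthogonal complement in $L^2(\Omega)^2$ of the gradients of periodic $H^1$ functions. Its elements are the divergence-free fields tangent to $\gamma$. In particular $\nabla^\perp f\in\cH$ whenever $f\in H^1$ vanishes on $\gamma$, where $\nabla^\perp=(-\partial_2,\partial_1)$. Let $P$ be the orthogonal projection onto $\cH$ and let $\cV=\cH\cap H^1$. We define
\[
Au=-P\Delta u,\qquad E(v,\tilde v)=2\int_\Omega\D v:\D\tilde v+2\int_\gamma\alpha\,v\cdot\tilde v,\qquad E(v)=E(v,v).
\]
The form $E$ is symmetric and non-negative. Since $\Delta u=2\nabla\cdot\D u$, an integration by parts and \eqref{BC} give
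\begin{equation}\label{green}
\int_\Omega Au\cdot v=-\int_\Omega\Delta u\cdot v=E(u,v)\qquad\text{for all }v\in\cV .
\end{equation}
We also use the following classical identities for $v\in\cV$, which are proved in the Appendix:
\begin{equation}\label{grad-id}
\|\nabla v\|_2^2=2\|\D v\|_2^2-\int_\gamma\kappa|v|^2=\|\nabla^\perp\cdot v\|_2^2+\int_\gamma\kappa|v|^2 .
\end{equation}

\subsection{A-priori estimate for the velocity}

\begin{lemma}\label{lem-coercive}
Every $v\in\cV$ satisfies
\[
\|\nabla v\|_2^2+\ua\|v\|_{H^1}^2\lesssim E(v)\lesssim\|v\|_{H^1}^2 .
\]
\end{lemma}

\begin{proof}
Let $v_\pm(y_1)$ be the traces of $v$ on $\gamma^\pm$, so that $\|v_+-v_-\|_{L^2(0,\Gamma)}\le\|\partial_2v\|_2$. The curvatures of the two walls are opposite, and $|\kappa|\le4\sqrt\alpha$ on each of them. Therefore
\[
\Big|\int_\gamma\kappa|v|^2\Big|\lesssim\int_0^\Gamma|\kappa|\,(|v_+|+|v_-|)\,|v_+-v_-|\,dy_1\lesssim\Big(\int_\gamma\alpha|v|^2\Big)^{\frac12}\|\nabla v\|_2 .
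\]
By \eqref{grad-id} we get $\|\nabla v\|_2^2\lesssim E(v)+E(v)^{\frac12}\|\nabla v\|_2$, and thus $\|\nabla v\|_2^2\lesssim E(v)$. Then \eqref{poincare} gives $\ua\|v\|_{H^1}^2\lesssim\|\nabla v\|_2^2+\int_\gamma\alpha|v|^2\lesssim E(v)$. The upper bound follows from $\alpha\le2$ and \eqref{interp}.
\end{proof}

\begin{lemma}[Energy]\label{lem-energy}
The Nusselt number is finite, and
\[
\limsup_{t\to\infty}\|u\|_2^2\lesssim\ua^{-1}\Ra^2,\qquad \la E(u)\ra\lesssim\Ra\,\Nu .
\]
\end{lemma}

\begin{proof}
Testing \eqref{NS} with $u$ and using \eqref{green}, we obtain
\begin{equation}\label{energy}
\frac1{2\Pra}\frac d{dt}\|u\|_2^2+E(u)=\Ra\int_\Omega u_2T .
\end{equation}
Since $\int_\Omega u_2=\int_\Omega u\cdot\nabla y_2=0$, inequality \eqref{poincare} and Lemma \ref{lem-coercive} give $\|u_2\|_2\lesssim E(u)^{\frac12}$. By Young's inequality,
\[
\frac1{\Pra}\frac d{dt}\|u\|_2^2+E(u)\lesssim\Ra^2 .
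\]
As $\ua\|u\|_2^2\lesssim E(u)$, Gr\"onwall's lemma yields the first bound. Then \eqref{Nu-local} with $\delta=1$ shows that $\Nu<\infty$. The second bound follows by averaging \eqref{energy} and using \eqref{Nu-flux}.
\end{proof}

\subsection{A-priori estimate for the vorticity}

\begin{lemma}\label{lem-divcurl}
If $v\in\cH$ and $\nabla^\perp\cdot v\in L^2$, then $v\in\cV$ and
\[
\|v\|_{H^1}\lesssim\|\nabla^\perp\cdot v\|_2+\|v\|_2 .
\]
\end{lemma}

\begin{proof}
Write $v=\nabla^\perp\psi$ with a periodic stream function $\psi\in H^1$ that is constant on each wall. In a $C^2$ domain, an $H^1$ function whose Laplacian is in $L^2$ and which agrees on the boundary with an $H^2$ function lies in $H^2$ \cite[Theorem 8.12]{GT}. The proof of this fact is local, so it applies to the periodic layer and gives $v\in\cV$. Now \eqref{grad-id}, \eqref{small} and \eqref{interp} yield $\|v\|_{H^1}^2\lesssim\|\nabla^\perp\cdot v\|_2^2+\|v\|_2\|v\|_{H^1}$, and we conclude by Young's inequality.
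\end{proof}

The vorticity $\omega=\nabla^\perp\cdot u$ satisfies
\begin{equation}\label{omega}
\nabla^\perp\omega=\Delta u\ \text{ in }\Omega,\qquad \omega=-2(\alpha+\kappa)u_\tau\ \text{ on }\gamma .
\end{equation}
The first identity is a consequence of \eqref{DF}, and the second is derived in the Appendix. We measure second derivatives of $u$ by
\[
Y=\left(\|Au\|_2^2+M^2\|u\|_{H^1}^2\right)^{\frac12}.
\]

\begin{lemma}\label{lem-stokes}
At almost every time,
\[
\|Au+\Delta u\|_2\lesssim N\|u\|_{H^1},\qquad \|\Delta u\|_2+\|\omega\|_{H^1}\lesssim Y .
\]
\end{lemma}

\begin{proof}
Let $b$ be the vector field that equals $-2(\alpha+\kappa)\tau$ on both walls and is affine on each vertical segment. Since $|\dot\tau|\le1$, we have $\|b\|_{W^{1,\infty}}\lesssim N$. By \eqref{omega} the function $\omega-b\cdot u$ vanishes on $\gamma$, so $\nabla^\perp(\omega-b\cdot u)\in\cH$. Therefore
\[
Au+\Delta u=(I-P)\nabla^\perp\omega=(I-P)\nabla^\perp(b\cdot u),
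\]
which gives the first estimate. The second follows because $|\nabla\omega|=|\Delta u|$ and $N\le M$.
\end{proof}

The next proposition takes the place of the enstrophy balance, the $L^r$ bound on the vorticity and the pressure estimate of \cite{BN24a}.

\begin{proposition}\label{prop-enstrophy}
We have $\la Y^2\ra\lesssim K\,\Nu$, where
\[
K=\Ra^{\frac32}+M^2\ua^{-1}\Ra+N^2(\ua\,\Pra)^{-2}\Ra^3 .
\]
\end{proposition}

\begin{proof}
Test \eqref{NS} with $Au\in\cH$. Gradients are orthogonal to $Au$, and $u\cdot\nabla u=\omega u^\perp+\frac12\nabla|u|^2$. Hence
\begin{equation}\label{enstrophy}
\frac1{2\Pra}\frac d{dt}E(u)+\|Au\|_2^2=\Ra\int_\Omega Te_2\cdot Au-\frac1{\Pra}\int_\Omega\omega u^\perp\cdot Au .
\end{equation}
Here the identity $\int_\Omega u_t\cdot Au=\frac12\frac d{dt}E(u)$ follows from \eqref{green} by mollifying $u$ in time, which preserves the boundary conditions.

\emph{The buoyancy term.} The field $v=P(Te_2)$ differs from $Te_2$ by a gradient, so $\nabla^\perp\cdot v=\partial_1T$. Since $T=0$ on $\gamma^+$, Lemma \ref{lem-divcurl} and \eqref{poincare} show that $v\in\cV$ and $\|v\|_{H^1}\lesssim\|\nabla T\|_2$. By \eqref{green}, the Cauchy-Schwarz inequality for $E$ and Lemma \ref{lem-coercive},
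\[
\int_\Omega Te_2\cdot Au=\int_\Omega v\cdot Au=E(u,v)\lesssim E(u)^{\frac12}\|\nabla T\|_2 .
\]

\emph{The inertial term.} By Lemma \ref{lem-coercive} and \eqref{green},
\[
\|u\|_{H^1}^2\lesssim\|u\|_2^2+\int_\Omega Au\cdot u\lesssim\|u\|_2Y .
\]
Together with \eqref{interp} and Lemma \ref{lem-stokes} this gives
\[
\|\omega u\|_2^2\le\|\omega\|_4^2\|u\|_4^2\lesssim\|\omega\|_{H^1}\|u\|_2\|u\|_{H^1}^2\lesssim\|u\|_2^2Y^2 .
\]
Moreover $\int_\Omega\omega u^\perp\cdot\Delta u=\int_\Omega\omega\,u\cdot\nabla\omega=0$. We may therefore replace $Au$ by $Au+\Delta u$ and apply Lemma \ref{lem-stokes}:
\[
\Big|\int_\Omega\omega u^\perp\cdot Au\Big|\le\|\omega u\|_2\|Au+\Delta u\|_2\lesssim N\|u\|_2\|u\|_{H^1}Y .
\]

Insert both estimates into \eqref{enstrophy}, add $M^2\|u\|_{H^1}^2$ to each side, and absorb $Y$ by Young's inequality. Since $\|u\|_{H^1}^2\lesssim\ua^{-1}E(u)$, we arrive at
\[
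\frac1{\Pra}\frac d{dt}E(u)+Y^2\lesssim\Ra\,E(u)^{\frac12}\|\nabla T\|_2+\left(M^2+N^2\Pra^{-2}\|u\|_2^2\right)\ua^{-1}E(u).
\]
Now average in time. The derivative can be discarded because $E(u)\ge0$. By \eqref{Nu-grad} and Lemma \ref{lem-energy},
\[
\la Y^2\ra\lesssim\Ra\,(\Ra\,\Nu)^{\frac12}\Nu^{\frac12}+\left(M^2+N^2\Pra^{-2}\ua^{-1}\Ra^2\right)\ua^{-1}\Ra\,\Nu=K\,\Nu .\qedhere
\]
\end{proof}

\section{Upper bounds on the Nusselt number}

\subsection{Proof of Theorem \ref{thm-one}}

In view of \eqref{Nu-local} we have to estimate $w$ near the lower wall. From $w=u_2-h'u_1$ we compute
\[
\partial_2w=\partial_2u\cdot\nabla z,\qquad \Delta w=\Delta u\cdot\nabla z-2h''\partial_1u_1-h'''u_1 .
\]
Lemma \ref{lem-coercive} gives $\|\partial_2w\|_2\lesssim E(u)^{\frac12}$, while \eqref{small} and Lemma \ref{lem-stokes} give $\|\Delta w\|_2+\|\nabla w\|_2\lesssim Y$. Since $w$ vanishes on $\gamma$, Lemma \ref{lem-divcurl} applies to $\nabla^\perp w$ and yields $\|\partial_2w\|_{H^1}\lesssim Y$. Integrating upwards from $\gamma^-$ and applying \eqref{interp} to $\partial_2w$, we find
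\[
\frac1\delta\int_{\Omega_\delta}|w|\le\int_{\Omega_\delta}|\partial_2w|\lesssim\int_0^\delta\|\partial_2w\|_{L^2(\gamma(s))}\,ds\lesssim\delta\,E(u)^{\frac14}Y^{\frac12}.
\]
We insert this into \eqref{Nu-local}. H\"older's inequality, Lemma \ref{lem-energy} and Proposition \ref{prop-enstrophy} give
\[
\Nu\lesssim\frac1\delta+\delta\,\la E(u)\ra^{\frac14}\la Y^2\ra^{\frac14}\lesssim\frac1\delta+\delta\,(K\Ra)^{\frac14}\Nu^{\frac12}.
\]
As $\Nu$ is finite, Young's inequality yields $\Nu\lesssim\delta^{-1}+\delta^2(K\Ra)^{\frac12}$. We choose $\delta=(K\Ra)^{-\frac16}$, which is at most $1$ because $\Ra\ge1$, and obtain
\[
\Nu\lesssim(K\Ra)^{\frac16}\le\Ra^{\frac5{12}}+M^{\frac13}\ua^{-\frac16}\Ra^{\frac13}+N^{\frac13}(\ua\,\Pra)^{-\frac13}\Ra^{\frac23}.
\]
This is \eqref{master}.\qed

\subsection{Proof of Theorem \ref{thm-BN}}

The bounds \eqref{small} use only $\alpha>0$ and $\|\alpha+\kappa\|_\infty\le1$. In each of the three cases they give $|\kappa|\le2\alpha+\frac14\sqrt\alpha\le4\sqrt\alpha$, so Theorem \ref{thm-one} applies.

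In the first two cases $\ua\,\Pra\ge\Ra^{\frac34}$, so the last term in \eqref{master} is at most $M^{\frac13}\Ra^{\frac5{12}}$. For the middle term we have $\ua^{-\frac16}\le\Ra^{\frac1{12}}$ in the first case and $\ua^{-\frac16}\le\ua^{-\frac1{12}}\Ra^{\frac1{12}}$ in the second. Hence
\[
\Nu\lesssim M^{\frac13}\Ra^{\frac5{12}}\qquad\text{and}\qquad\Nu\lesssim M^{\frac13}\ua^{-\frac1{12}}\Ra^{\frac5{12}},
\]
respectively.

In the third case $\Pra^{-\frac13}\Ra^{\frac23}\le\Ra^{\frac37}$. Young's inequality with exponents $6$ and $\frac65$ gives $N^{\frac13}\ua^{-\frac13}\le N^2+\ua^{-\frac25}\le N^2+\ua^{-\frac12}$. Since $\frac13<\frac5{12}<\frac37$, we conclude that
\[
\Nu\lesssim\left(N^2+\ua^{-\frac12}+\ua^{-\frac16}M^{\frac13}\right)\Ra^{\frac37}.
\]
These three estimates imply the stated bounds.\qed

\section{Notation}

\begin{itemize}
\item $a^\perp=(-a_2,a_1)$ and $B:B'=B_{ij}B'_{ij}$, with summation over repeated indices.
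\item $\|\cdot\|_q$ is the $L^q$ norm over $\Omega$, or over $\gamma$ for functions defined only on the walls. All function spaces consist of functions that are periodic in $y_1$.
\item Integrals over curves are taken with respect to arc length.
\item In $\lesssim_{\alpha,\kappa}$, which is not used in the proofs, the constant may also depend on $\alpha$ and on the shape of the walls.
\end{itemize}

\section{Appendix}

We verify the two boundary identities used above. If $v\in H^2$ is tangent to $\gamma$, then differentiating $v=v_\tau\tau$ along the wall gives
\begin{equation}\label{tangent}
n\cdot(\tau\cdot\nabla)v=\kappa v_\tau .
\end{equation}

\begin{itemize}
\item \emph{Proof of \eqref{grad-id}} (compare \cite[Theorem 3.1.1.1]{G85}). For such $v$, the divergence theorem and \eqref{tangent} give
\[
\int_\Omega\left(\partial_iv_j\,\partial_jv_i-(\nabla\cdot v)^2\right)=\int_\Omega\nabla\cdot\big((v\cdot\nabla)v-(\nabla\cdot v)v\big)=\int_\gamma\kappa|v|^2 .
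\]
The equality of the outer terms extends to tangent fields in $H^1$. To see this, approximate $v_1$ in $H^1$ by smooth functions, and $v_2-h'v_1$ by smooth functions vanishing on $\gamma$. For $v\in\cV$ we then obtain \eqref{grad-id} from the pointwise identities
\[
\partial_iv_j\,\partial_jv_i=2|\D v|^2-|\nabla v|^2=|\nabla v|^2-(\nabla^\perp\cdot v)^2 .
\]

\item \emph{Proof of the boundary condition in \eqref{omega}.} The frame $(n,\tau)$ is orthonormal and positively oriented. By \eqref{BC} and \eqref{tangent},
\[
\omega=\tau\cdot(n\cdot\nabla)u-n\cdot(\tau\cdot\nabla)u=2\tau\cdot\D u\,n-2n\cdot(\tau\cdot\nabla)u=-2(\alpha+\kappa)u_\tau .
\]
\end{itemize}

\end{document}
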